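# A short proof of scattering for the quartic generalized Benjamin–Bona–Mahony equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Morgan's theorem that small localized solutions of $u_t-u_{xxt}+\partial_x(u+u^4)=0$ decay like $t^{-1/3}$ and scatter. We split the nonlinearity into two pieces according to velocity. Near the inflection points of the dispersion relation, an algebraic identity gives a normal form with a smooth symbol. Elsewhere we divide by a scalar function of $x/t$ and apply Plancherel's theorem along rays.

## 1. Introduction

Consider
$$u_t-u_{xxt}+\partial_x(u+u^4)=0,\qquad u(1,x)=u_0(x),\qquad x\in\mathbb R. \tag{1}$$
Put $D=-i\partial_x$ and $\omega(\zeta)=\zeta/(1+\zeta^2)$. The *profile* of $u$ is $f(t)=e^{it\omega(D)}u(t)$. We write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R)$.

**Theorem.** *Let $s>60$ and $p=10/s$, so that $p<1/6$. There is $\varepsilon_0\in(0,1)$ such that, if $\varepsilon:=\|u_0\|_{H^s}+\|xu_0\|_2\le\varepsilon_0$, then (1) has a unique solution $u\in C([1,\infty);H^s)$, and*
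$$\|f(t)\|_1+\|f(t)\|_{H^s}+t^{-p}\|xf(t)\|_2+t^{1/3}\|u(t)\|_\infty\lesssim\varepsilon\qquad(t\ge1).$$
*Moreover, $f(t)$ converges in $L^1\cap H^s$ to a limit $f_\infty$, and*
$$\|u(t)-e^{-it\omega(D)}f_\infty\|_2\lesssim\varepsilon^4t^{-1/6}.$$

### Previous results

For nonlinearities of degree greater than five, decay and scattering go back to Albert [1] and Dziubański and Karch [3].

The quartic case is due to Morgan [9]. He assumes $s\ge100$ and $\|\widehat{u_0}\|_\infty+\|xu_0\|_2+\|u_0\|_{H^s}<\varepsilon_0$. He proves global existence and uniqueness, decay at the rate $t^{-1/3}$, scattering in $L^2$, and
$$\|\hat f\|_\infty+t^{-p_0}\|xf\|_2+t^{-p_1}\|f\|_{H^s}\lesssim\varepsilon_0\quad\text{for some }p_0,p_1\in(0,\tfrac16).$$
His proof classifies the space-time resonances with the help of plots and numerical root finding. It then treats four resonant configurations by nested dyadic decompositions, followed by about thirty nonresonant subcases. Chen and Zhang [2] recently applied the same method to the quintic equation. I know of no other proof in the quartic case.

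### What is new

Since $\|\hat f\|_\infty\le\|f\|_1$, the theorem contains all of Morgan's statement, with $p_0=10/s$ and any $p_1\in(0,1/6)$. The lower regularity threshold, and the boundedness and convergence of $f$ in $L^1\cap H^s$, are by-products.

The main contribution is the proof. It needs no dyadic decomposition of the quartic interaction, no singular multilinear multipliers and no numerics. It rests on three observations.

1. One can propagate $\|f\|_1$, which follows from the weighted bound by interpolation. Decay then reduces to elementary kernel bounds, and only one estimate requires work (§2).
2. Near the inflection points of $\omega$, the symbol in that estimate is a smooth combination of the phase and of differences of group velocities. This removes all the degenerate resonances at once (§4).
3. Away from those points, the phase can be replaced by a function of the single variable $x/t$. Its one zero, Morgan's "anomalous resonance", is simple and costs only a logarithm (§5).

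Several tools have well-known sources. Normal forms for dispersive equations go back to Shatah [11]. Nonlinear corrections of the operator $x-t\omega'(D)$ appear in Hayashi and Naumkin [5] and Ifrim and Tataru [6]. The latter also exchange $D$ for a function of $x/t$, as we do using Lemma 3. Writing a symbol in terms of the phase and its gradient comes from the space-time resonance method [4, 10]. Lemma 5 adapts the proof of local smoothing by Kenig, Ponce and Vega [8]. The functions in Lemma 6 occur in [9], and their quintic analogues are analysed in [2].

Beyond elementary analysis, we use two standard facts.

* **Van der Corput's lemma** [12, Ch. VIII, §1.2]. If $\phi$ is real and smooth, and $|\phi''|\ge\lambda>0$ on a bounded interval, then on that interval $|\int e^{i\phi}\beta|\lesssim\lambda^{-1/2}(\|\beta\|_\infty+\|\beta'\|_1)$.
* **The product inequality** [7]. For $s>0$, $\|vw\|_{H^s}\lesssim\|v\|_\infty\|w\|_{H^s}+\|w\|_\infty\|v\|_{H^s}$.

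### Notation

Implicit constants depend only on $s$ and on fixed cutoff functions. With $q(\zeta)=(1+\zeta^2)^{-1}$,
$$\omega=\zeta q=\frac12\sum_\pm\frac1{\zeta\pm i},\qquad \omega'=2q^2-q,\qquad \omega''=2\zeta(\zeta^2-3)q^3 .$$
Let $Z=\{0,\pm\sqrt3\}$ and $J=(-\frac18,1)$. The even function $\omega'$ decreases from $1$ to $-\frac18$ on $[0,\sqrt3]$ and increases from $-\frac18$ to $0$ on $[\sqrt3,\infty)$. Set
$$P=\partial_t+i\omega(D),\qquad X=x/t,\qquad V=\omega'(D),\qquad L=t(X-V),$$
and $\langle X\rangle=(1+X^2)^{1/2}$. Then (1) reads $Pu=-i\omega(D)u^4$, and
$$\partial_te^{it\omega(D)}=e^{it\omega(D)}P,\qquad xe^{it\omega(D)}=e^{it\omega(D)}L,\qquad [L,\beta(D)]=[x,\beta(D)]=i\beta'(D). \tag{2}$$

## 2. Reduction to one estimate

The space $Y=\{v\in H^s:xv\in L^2\}$ is a Banach algebra embedded in $L^1$, and $\omega(D)$ is bounded on it. So (1) is an ordinary differential equation in $Y$. It has a maximal solution, of class $C^1$ in time with values in $Y$, which continues as long as its norm stays bounded. The same argument in $H^s$ gives uniqueness in that space.

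Assume from now on that, for some $\delta\le1$,
$$\|f(t)\|_1+\|f(t)\|_{H^s}+t^{-p}\|xf(t)\|_2\le\delta\qquad(1\le t\le T_*). \tag{3}$$
In particular $\|u\|_2\le\delta$ and $\|Lu\|_2\le\delta t^p$.

**Lemma 1.** *On $[1,T_*]$ we have $\|u\|_\infty\lesssim\delta t^{-1/3}$ and $\|Pu\|_2\le\|u^4\|_2\lesssim\delta^4t^{-7/6}$.*

*Proof.* It suffices to show $\|u\|_r\lesssim\delta t^{-(1-1/r)/3}$ for $r=8$ and $r=\infty$. Let $M=4t^{1/s}$. By Sobolev embedding, the frequencies $|\zeta|>M$ contribute $O(\delta M^{1-s})=O(\delta t^{-1/2})$.

The frequencies in a set $\Omega\subset[-M,M]$ contribute $k_\Omega*f$, where
$$k_\Omega(x)=\frac1{2\pi}\int_\Omega e^{ix\zeta-it\omega(\zeta)}\,d\zeta .$$
Since $\|f\|_1\le\delta$, we only need to bound $\|k_\Omega\|_r$. We interpolate $\|k_\Omega\|_2\le|\Omega|^{1/2}$ with either $\|k_\Omega\|_\infty\le|\Omega|$ or van der Corput's bound. Each of the following sets is a union of at most six intervals.

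* The set $\operatorname{dist}(\zeta,Z)\le t^{-1/3}$ gives $\|k_\Omega\|_r\lesssim t^{-(1-1/r)/3}$.
* Let $d=2^jt^{-1/3}\le1$ with $j\ge0$. On the set $d<\operatorname{dist}(\zeta,Z)\le2d$ we have $|\omega''|\gtrsim d$, so $\|k_\Omega\|_r\lesssim d^{1/r}(td)^{1/r-1/2}$. As $r>4$, the sum over $j$ is $O(t^{-(1-1/r)/3})$.
* On the rest of $[-M,M]$ we have $|\omega''|\gtrsim M^{-3}$, so $\|k_\Omega\|_r\lesssim M^{3/2}t^{1/r-1/2}$. This suffices because $M^{3/2}\lesssim t^{1/40}$. ∎

**Proposition 2.** *If $1\le T\le T'\le\min(2T,T_*)$, then $\|x(f(T')-f(T))\|_2\lesssim\delta^4T^p$.*

*Proof of the theorem, assuming Proposition 2.* Lemma 1 gives $\|\partial_tf\|_2\lesssim\delta^4t^{-7/6}$. Together with the product inequality, it also gives $\|u^4\|_{H^s}\lesssim\delta^4t^{-1}$. Since $\omega(D)$ gains a derivative,
$$\|\partial_tf\|_{H^s}\lesssim\|u^4\|_{H^{s-1}}\le\|u^4\|_2^{1/s}\|u^4\|_{H^s}^{1-1/s}\lesssim\delta^4t^{-1-1/(6s)}. \tag{4}$$
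Cauchy–Schwarz on $|x|\le R$ and on $|x|>R$, optimized in $R$, gives $\|h\|_1^2\lesssim\|h\|_2\|xh\|_2$. Hence, for $T,T'$ as in Proposition 2,
$$\|f(T')-f(T)\|_1\lesssim\delta^4T^{(p-1/6)/2}, \tag{5}$$
and the exponent is negative.

Integrate (4), and sum (5) and Proposition 2 over dyadic time intervals. The left side of (3) is then at most $C\varepsilon+C\delta^4$, with $C$ independent of $T_*$. At $t=1$ it is at most $C\varepsilon$. For $\delta=4C\varepsilon$ and $\varepsilon$ small, the bound in (3) thus improves to $\delta/2$. By continuity, the solution is global and (3) holds for all time.

Lemma 1 now gives the decay, and (4) and (5) give convergence in $L^1\cap H^s$. Integrating $\|\partial_tf\|_2$ over $[t,\infty)$ gives the rate. ∎

It remains to prove Proposition 2. Fix $I=[T,T']$. Suprema in $t$ will be taken over $I$. For $F=F(t,x)$, define the seminorm
$$\|F\|_*=\Big\|x\int_Ie^{it\omega(D)}F\,dt\Big\|_2=\Big\|\int_Ie^{it\omega(D)}LF\,dt\Big\|_2 .$$
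Call $F$ *negligible* if $\|F\|_*\lesssim\delta^4T^p$. **We must show that $\omega(D)u^4$ is negligible.** By (2),
$$\|\omega(D)F\|_*\lesssim T^2\sup_t\|\langle X\rangle F\|_2,\qquad \|PG\|_*\lesssim T\sup_t\|\langle X\rangle G\|_2 . \tag{6}$$

## 3. Splitting by velocity

The bound on $Lu$ lets us exchange functions of $X$ for functions of $V$.

**Lemma 3.** *If $g\in C_c^\infty(J)$, $t\ge1$ and $v,xv\in L^2$, then*
$$\|\langle X\rangle(g(X)-g(V))v\|_2\lesssim t^{-1}\|g\|_{C^3}\big(\|Lv\|_2+\|v\|_2\big).$$

*Proof.* We have
$$(e^{i\lambda X}-e^{i\lambda V})v=\frac it\int_0^\lambda e^{i(\lambda-\mu)X}Le^{i\mu V}v\,d\mu ,$$
and $\|Le^{i\mu V}v\|_2\lesssim\|Lv\|_2+|\mu|\|v\|_2$ by (2). Integrate against $\hat g(\lambda)$, and use $\int(1+\lambda^2)|\hat g|\lesssim\|g\|_{H^3}\lesssim\|g\|_{C^3}$. This proves the bound without the weight. For the weight, put $g_1(c)=cg(c)$ and use
$$X(g(X)-g(V))=g_1(X)-g_1(V)-t^{-1}Lg(V).\qquad∎$$

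Let $\sigma\in(0,\frac18)$ be a small absolute constant, fixed in §4. Choose $\chi_0\in C_c^\infty(J)$ with values in $[0,1]$ and equal to $1$ on $[-\frac18+\sigma,1-\sigma]$. Put
$$\Sigma=(1-\chi_0)^4+\chi_0^5,\qquad\theta=(1-\chi_0)\Sigma^{-1/4},\qquad\chi=\chi_0\Sigma^{-1/5}.$$
Then $\theta^4+\chi^5=1$, so
$$u^4=(\theta(X)u)^4+\chi(X)(\chi(X)u)^4 .$$
Both $1-\theta$ and $\chi$ belong to $C_c^\infty(J)$. The smooth symbols $\theta\circ\omega'$ and $1-\chi\circ\omega'$ are supported in a compact set that shrinks to $Z$ as $\sigma\to0$. In particular, $\theta(V)$ and $\chi(V)$ are bounded on $L^\infty$.

Let $N=AT^{1/s}$, where $A\ge12$ depends only on $\chi$ and is fixed in §5. Note that
$$N^{-s}\le T^{-1},\qquad N^{10}\lesssim T^p,\qquad N^{14}\lesssim T^{1/4}. \tag{7}$$
Take $\psi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and put
$$w=\theta(V)u,\qquad v=\psi(D/N)\chi(V)u .$$
The functions $u$, $w$, $\chi(V)u$ and $v$ are $O(\delta T^{-1/3})$ in $L^\infty$, and $\|\chi(V)u-v\|_2\lesssim\delta N^{-s}\le\delta T^{-1}$. So Lemma 3 and the inequality $|y^4-z^4|\lesssim|y-z|(|y|+|z|)^3$ give
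$$u^4=w^4+\chi(X)v^4+R,\qquad \|\langle X\rangle R\|_2\lesssim\delta^4T^{p-2}. \tag{8}$$
By (6), $\omega(D)R$ is negligible. We treat the other two terms in turn.

## 4. Near the inflection points

For $\eta\in\mathbb R^4$, write
$$\xi=\sum_j\eta_j,\qquad c_j=\omega'(\eta_j),\qquad\varphi=\omega(\xi)-\sum_j\omega(\eta_j).$$

**Lemma 4.** *On a neighbourhood $\mathcal O$ of the finite set $Z^4$, there are smooth functions $\Gamma_1,\dots,\Gamma_4$ such that*
$$\omega(\xi)\big(c_1-\omega'(\xi)\big)=\Gamma_1\varphi+\sum_{j=2}^4\Gamma_j\,(c_j-c_1).$$

*Proof.* We work near one point of $Z^4$. If some but not all of its coordinates vanish, then some $c_j-c_1$ is nonzero there. If none vanishes and their sum is $k\sqrt3\ne0$, then $|k|\in\{2,4\}$ and $\varphi=k\sqrt3\,(q(k\sqrt3)-\frac14)\ne0$. In both cases we divide by the nonvanishing function.

Two cases remain, and in each the $c_j$ agree at the point. Write $\equiv$ for equality modulo smooth multiples of the $c_j-c_1$. Note that $h(c_j)\equiv h(c_1)$ for every smooth $h$.

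*All coordinates vanish.* Near $0$ we have $q=\frac14(1+\sqrt{1+8\omega'})$. So $q(\eta_j)\equiv q(\eta_1)=:q_1$, and $\varphi\equiv\xi(q(\xi)-q_1)$. Since $\omega'=2q^2-q$,
$$\omega(\xi)(c_1-\omega'(\xi))=\xi q(\xi)\,(q_1-q(\xi))\,(2q_1+2q(\xi)-1)\equiv q(\xi)\,(1-2q_1-2q(\xi))\,\varphi .$$

*Two coordinates equal $\sqrt3$ and two equal $-\sqrt3$.* Let $\zeta$ be near $\sqrt3$, and put $c=\omega'(\zeta)$. The polynomial $c(1+y)^2+y-1$ has roots $\zeta^2$ and $\tilde\zeta^2$, with $\tilde\zeta$ real and near $\sqrt3$. By Vieta's formulas,
$$\Pi:=\zeta\tilde\zeta=\sqrt{1-1/c},\qquad S:=\zeta+\tilde\zeta=\sqrt{2\Pi-2-1/c}.$$
These are smooth functions of $c$ near $-\frac18$, where they equal $3$ and $2\sqrt3$. Since $(\zeta+i)(\tilde\zeta+i)=\Pi-1+iS$,
$$\omega(\zeta)=\operatorname{Re}\frac1{\zeta+i}=\operatorname{Re}\frac{S+i-\zeta}{\Pi-1+iS}=\kappa(c)\zeta+\nu(c),$$
where $\kappa=-\operatorname{Re}\frac1{\Pi-1+iS}$ and $\nu=\operatorname{Re}\frac{S+i}{\Pi-1+iS}$ are smooth, and $\kappa(-\frac18)=-\frac18$.

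By oddness, $\omega(\eta_j)=\kappa(c_j)\eta_j+\nu(c_j)\operatorname{sgn}\eta_j$. The four signs sum to zero, so
$$\varphi\equiv\xi\,\big(q(\xi)-\kappa(c_1)\big).$$
The second factor equals $\frac98$ at our point. Hence $\omega(\xi)=\xi q(\xi)$ is congruent to a smooth multiple of $\varphi$. ∎

Fix $\sigma$ so small that $B_0(\eta)=\prod_j\theta(c_j)$ is supported in $\mathcal O$.

Any $B\in C_c^\infty(\mathbb R^4)$ can be written as $B(\eta)=\int k(y)e^{-iy\cdot\eta}\,dy$ with $k$ a Schwartz function. The quartic form with symbol $B$ is
$$Q[B](t,x)=\int_{\mathbb R^4}k(y)\prod_{j=1}^4u(t,x-y_j)\,dy .$$
Thus $w^4=Q[B_0]$. Applying $\beta(D)$ to the $j$th factor multiplies the symbol by $\beta(\eta_j)$. Applying it to $Q[B]$ multiplies the symbol by $\beta(\xi)$.

All the symbols below are fixed, independently of $T$. We estimate the integrals by placing one factor in $L^2$ and three in $L^\infty$. For example, $\|Q[B]\|_2\lesssim\delta^4T^{-1}$.

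Write $\approx$ for equality up to $O(\delta^4T^{p-1})$ in $L^2$, uniformly on $I$. Then
$$xQ[B]\approx tQ[c_jB]\quad(1\le j\le4),\qquad P(tQ[B])\approx itQ[\varphi B]. \tag{9}$$
For the first relation, write $x=(x-y_j)+y_j$, and use $xu=tVu+Lu$ in the $j$th factor. The error is $O\big(\|u\|_\infty^3(\|Lu\|_2+\|u\|_2)\big)$. For the second, use $\partial_tu=-i\omega(D)u+Pu$ in each factor. The error is $O\big(\|u\|_\infty^3(\|u\|_2+T\|Pu\|_2)\big)$. Both errors are $O(\delta^4T^{p-1})$ by (3) and Lemma 1.

In particular, $tQ[(c_j-c_1)B]\approx0$. Lemma 4 and (9) now give
$$L\omega(D)w^4\approx tQ\big[\omega(\xi)(c_1-\omega'(\xi))B_0\big]\approx tQ[\varphi\Gamma_1B_0]\approx-iP\big(tQ[\Gamma_1B_0]\big).$$
Apply $e^{it\omega(D)}$ and integrate over $I$. The errors contribute $O(\delta^4T^p)$. By (2), the last expression contributes only boundary terms, which are $O(\delta^4)$ in $L^2$. Hence $\omega(D)w^4$ is negligible.

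## 5. Away from the inflection points

### 5.1. An estimate along rays

**Lemma 5.** *Let $F$ be bounded and measurable on $I\times\mathbb R$, and supported in $|x|\le t$. For $\beta=1$ or $\beta=(\zeta\pm i)^{-1}$,*
$$\|\beta(D)F\|_*\lesssim T^2\int_{-1}^1\|F(t,ct)\|_{L^2_t(I)}\,dc .$$

*Proof.* Substituting $x=ct$, the Fourier transform of $\int_Ie^{it\omega(D)}\beta(D)F\,dt$ is a constant multiple of
$$\int_{-1}^1\beta(\zeta)H_c(\omega(\zeta)-c\zeta)\,dc,\qquad H_c(z)=\int_Ie^{itz}\,tF(t,ct)\,dt .$$
We must bound its $\zeta$-derivative in $L^2$. By Minkowski's inequality, we may do so for each $c$ separately.

The function $\omega'-c$ is bounded by $2$ and has at most four zeros. Changing variables on each of the at most five intervals where $\omega(\zeta)-c\zeta$ is monotone gives
$$\int|\omega'(\zeta)-c|^2\,|H_c'(\omega(\zeta)-c\zeta)|^2\,d\zeta\le10\|H_c'\|_2^2 .$$
Plancherel's theorem gives $\|H_c'\|_2\lesssim T^2\|F(t,ct)\|_{L^2_t(I)}$. The term where the derivative falls on $\beta$ is at most $\|\beta'\|_2\|H_c\|_\infty\lesssim T^{3/2}\|F(t,ct)\|_{L^2_t(I)}$. ∎

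### 5.2. The phase as a function of velocity

Let $K\subset J$ be a compact interval containing $\operatorname{supp}\chi$. The two positive inverse branches of $\omega'$ are
$$b:J\to(0,\sqrt3),\qquad a_0:(-\tfrac18,0)\to(\sqrt3,\infty),$$
and they satisfy $b'<0<a_0'$. Fix $A=6/\min_K\omega(b)$. Then $A\ge12$, since $|\omega|\le\frac12$.

We truncate the unbounded branch. Fix a smooth nondecreasing function $h$ with $h(y)=y$ for $y\le2$ and $h(y)=3$ for $y\ge4$. Put $a(c)=Nh(a_0(c)/N)$ for $c<0$, and $a(c)=3N$ for $c\ge0$. Then $a$ is smooth on $J$, satisfies $\sqrt3<a\le3N$, and equals $a_0$ wherever $a_0\le2N$.

Since $a_0'=1/\omega''(a_0)$, induction shows that $a_0^{(j)}$ is a rational function of $a_0$, with poles only in $Z$ and of size $O(a_0^{2j+1})$ at infinity. So, on each fixed compact subset of $J$,
$$|a^{(j)}|+|b^{(j)}|\lesssim N^{2j+1}\qquad(0\le j\le3). \tag{10}$$

For integers $m,n$, define the following functions of $c\in J$:
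$$\xi=ma+nb,\qquad\tau=m\omega(a)+n\omega(b),\qquad\Phi=\omega(\xi)-\tau. \tag{11}$$

**Lemma 6.** *If $|m|+|n|\in\{2,4\}$, there is $c_*\in K$ such that $|\Phi(c)|\gtrsim\min(N^{-1},|c-c_*|)$ on $K$.*

*Proof.* By oddness, we may assume that either $m,n\ge0$ or $m>0>n$.

If $m,n\ge0$, then
$$-\Phi=ma\,(q(a)-q(\xi))+nb\,(q(b)-q(\xi)),$$
and both terms are nonnegative. If $n\ge1$, then $\xi\ge2b$, and the second term is $\gtrsim1$ on $K$. If $n=0$, then $\xi\ge2a$, and the first term is $\gtrsim1/a\gtrsim1/N$.

Now let $m>0>n$. At points of $K$ where $a\ge A$, we have $\xi>0$, so $\Phi\ge\omega(b)-3/A\ge3/A$. It remains to consider $K'=\{c\in K:a(c)\le A\}$. If nonempty, this is a compact subinterval of $(-\frac18,0)$ on which $a=a_0$. Neither $K'$ nor $\Phi|_{K'}$ depends on $T$. On $K'$ we have $1<b<\sqrt3<a$, and therefore $\omega(a)<\frac{\sqrt3}4<\omega(b)$. There are three possibilities.

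* If $n=-m$, then $\Phi=\omega(m(a-b))+m(\omega(b)-\omega(a))>0$.
* If $(m,n)=(1,-3)$, then $\Phi>-\frac12+\frac{\sqrt3}2>0$.
* If $(m,n)=(3,-1)$, then $\xi>a>\sqrt3$, so $\omega'(\xi)>c$. Since $\omega'(a)=\omega'(b)=c$, we get $\Phi'=(\omega'(\xi)-c)(3a'-b')>0$.

Compactness finishes the proof. In the last case, take $c_*$ to minimize $|\Phi|$ on $K'$. In all the other cases, any $c_*$ works. ∎

### 5.3. Four waves

The symbol $\psi(\zeta/N)\chi(\omega'(\zeta))$ that defines $v$ vanishes on a fixed neighbourhood of $Z$. Each of the functions $\eta\in\{a,-a,b,-b\}$ takes its values in one of the four components of $\mathbb R\setminus Z$. Let $\beta_\eta$ be the restriction of the symbol to that component, extended by zero. Then $v=\sum_\eta v_\eta$, where $v_\eta=\beta_\eta(D)u$.

The smooth function $\beta_\eta$ does not depend on $t\in I$, and $\|\beta_\eta\|_\infty+\|\beta_\eta'\|_\infty+\|\beta_\eta'\|_1\lesssim1$. It is supported in an interval on which $|\omega''|\gtrsim N^{-3}$. Van der Corput's lemma applied to the kernel, together with (2), (3) and Lemma 1, gives
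$$\|v_\eta\|_\infty\lesssim\delta N^{3/2}T^{-1/2},\qquad\|Lv_\eta\|_2+\|v_\eta\|_2\lesssim\delta T^p,\qquad\|Pv_\eta\|_2\lesssim\delta T^{-1}.$$

On $\operatorname{supp}\beta_\eta$ we have $\omega'(\zeta)\in K$ and $\zeta=\eta(\omega'(\zeta))$. Thus $Dv_\eta=\eta(V)v_\eta$ and $\omega(D)v_\eta=(\omega\circ\eta)(V)v_\eta$. Apply Lemma 3 to $\eta$ and to $\omega\circ\eta$, each multiplied by a fixed cutoff in $C_c^\infty(J)$ that equals $1$ on $K$. By (10), both $C^3$ norms are $O(N^9)$. Therefore
$$\big\|\mathbf 1_K(X)\,(D-\eta(X))v_\eta\big\|_2+\big\|\mathbf 1_K(X)\,\big(\partial_t+i\omega(\eta(X))\big)v_\eta\big\|_2\lesssim\delta N^9T^{p-1}.$$

Expand $v^4$, and let $U=v_{\eta_1}v_{\eta_2}v_{\eta_3}v_{\eta_4}$ be one of the terms. Then $\sum\eta_j$ and $\sum\omega(\eta_j)$ are the functions $\xi$ and $\tau$ of (11), for some $m,n$ with $|m|+|n|\in\{0,2,4\}$. From now on, a function of $c$ is evaluated at $c=X$ whenever it multiplies a function of $(t,x)$. Put
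$$E=\mathbf 1_K\,\big(|(D-\xi)U|+|(\partial_t+i\tau)U|\big).$$
The preceding bounds and the Leibniz rule give
$$\|U\|_\infty\lesssim\delta^4N^6T^{-2},\qquad\|E\|_2\lesssim\delta^4N^{14}T^{p-5/2}. \tag{12}$$
It remains to show that $\omega(D)(\chi U)$ is negligible.

### 5.4. A scalar normal form

Take $c_*$ from Lemma 6, or $c_*=0$ if $m=n=0$. Set
$$\rho(c)=\mathbf 1_K(c)\Big(N+\frac1{|c-c_*|+T^{-1/2}}\Big).$$
Then $\|\rho\|_1\lesssim N+\log T\lesssim N$ and $\|\rho\|_2\lesssim N+T^{1/4}\lesssim T^{1/4}$.

Call $F$ a *remainder* if, pointwise,
$$|F|\lesssim\rho\,\big(E+\delta^4N^9T^{-5/2}\big).$$
Note that $\int_I\int|E(t,ct)|^2\,dc\,dt=\int_I t^{-1}\|E\|_2^2\,dt\le\sup_t\|E\|_2^2$. So for a remainder $F$, Lemma 5, Cauchy–Schwarz, (12) and (7) give
$$\begin{aligned}\|F\|_*+\|(D\pm i)^{-1}F\|_*&\lesssim T^2\|\rho\|_2\sup_t\|E\|_2+\delta^4N^9\|\rho\|_1\\&\lesssim\delta^4\big(N^{14}T^{p-1/4}+N^{10}\big)\lesssim\delta^4T^p .\end{aligned} \tag{13}$$

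Call a smooth function $g(c)$ *admissible* if $|g|\lesssim\rho$ and $|g'|\lesssim N^3T^{1/2}\rho$. Such a function is supported in $K$. The cutoff $\chi$ is admissible. If $g$ is admissible, so is $g/(\xi\pm i)$, by (10).

**Lemma 7.** *If $g$ is admissible and $G=gU$, then $\omega(D)G-\omega(\xi)G$ and $(\Phi+iT^{-1/2})G$ are negligible.*

*Proof.* By (12), the functions
$$(D-\xi)G=g\,(D-\xi)U-it^{-1}g'U,\qquad(\partial_t+i\tau)G=g\,(\partial_t+i\tau)U-t^{-1}Xg'U$$
and $T^{-1/2}G$ are remainders. The same holds with $G$ replaced by $G_\pm=G/(\xi\pm i)$.

We have $(D\pm i)G_\pm=G+(D-\xi)G_\pm$. Applying $(D\pm i)^{-1}$ and averaging over the two signs gives
$$\omega(D)G-\omega(\xi)G=-\frac12\sum_\pm(D\pm i)^{-1}(D-\xi)G_\pm .$$
This is negligible by (13). Next,
$$(\Phi+iT^{-1/2})G=-iPG+i(\partial_t+i\tau)G-\big(\omega(D)G-\omega(\xi)G\big)+iT^{-1/2}G .$$
The last three terms are negligible by what we have just shown. So is the first, because (6) and (12) give
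$$\|PG\|_*\lesssim T\cdot T^{1/2}\|\rho\|_2\sup_t\|U\|_\infty\lesssim\delta^4N^6T^{-1/4}\lesssim\delta^4.\qquad∎$$

*End of the proof of Proposition 2.* By Lemma 7 with $g=\chi$, it suffices to show that $\omega(\xi)\chi U$ is negligible. If $m=n=0$, this function vanishes. Otherwise, take
$$g=\frac{\chi\,\omega(\xi)}{\Phi+iT^{-1/2}} .$$
On $K$, Lemma 6 gives $|\Phi+iT^{-1/2}|^{-1}\lesssim\min(\rho,T^{1/2})$, and (10) gives $|\xi'|+|\Phi'|\lesssim N^3$. So $g$ is admissible, and $\omega(\xi)\chi U=(\Phi+iT^{-1/2})gU$ is negligible by Lemma 7.

Summing over the finitely many products $U$ shows that $\omega(D)(\chi(X)v^4)$ is negligible. By (8) and §4, so is $\omega(D)u^4$. This proves Proposition 2, and with it the theorem. ∎
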